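\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{itemsep=.2em,topsep=.2em,leftmargin=1.25em,itemindent=2.0em}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{rems}[thm]{Remarks}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\aff}{{\mathbb A}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\tsum}{{\textstyle\sum}}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\depth}{\operatorname{depth}}

\begin{document}

\title{Higher direct images via holomorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Koll\'ar and Kov\'acs on the local freeness of the higher direct images of the structure sheaf, for flat, projective morphisms whose source has rational singularities. From Hodge theory we use only that holomorphic forms on a projective manifold are closed, and that $h^{p,0}=h^{0,p}$.
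\end{abstract}

\maketitle

The fibers of a flat morphism can be very singular, even nonreduced, when the total space is smooth. Koll\'ar and Kov\'acs discovered that, in characteristic 0, the cohomology of their structure sheaves is nonetheless constant. Their proof rests on the description of higher direct images of dualizing sheaves by variations of Hodge structures.

The aim of this note is to give a proof that needs only the classical Hodge theory of projective manifolds. All varieties are over a field $k$ of characteristic 0; they need not be quasi-projective. The theorem is the following.

\begin{thm}[{\cite[Thm.1]{KK}}]\label{main.thm}
Let $X$ be a variety with rational singularities and $g:X\to S$ a flat, projective morphism to a variety $S$. Then
\begin{enumerate}
\item the sheaves $R^ig_*\o_X$ and $R^ig_*\omega_{X/S}$ are locally free, and their formation commutes with every base change,
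\item $Rg_*\o_X\simeq \tsum_i R^ig_*\o_X[-i]$,
\item $Rg_*\omega_{X/S}\simeq \tsum_i R^ig_*\omega_{X/S}[-i]$, and
\item $R^ig_*\omega_X\cong \omega_S\otimes R^ig_*\omega_{X/S}$.
\end{enumerate}
\end{thm}

The idea is that every class in $R^qg_*\omega_X$ has a preferred \v{C}ech cocycle: the product of a fixed cocycle for the $q$th power of a relatively ample class with a holomorphic form on a resolution. This cocycle depends $\o_S$-linearly on the class. For a bounded complex of flat modules, such a linear choice of cocycles forces the cohomology to be flat.

\begin{rems}
The argument of \cite{KK} is an induction on the relative dimension. Its inputs are the torsion freeness theorem of \cite{Kol1}, the structure and decomposition theorems of \cite{Kol2}, and Deligne's semisimplicity theorem. A singular base needs a separate comparison of $Rg_*\omega_X$ with $Rg_*\omega_{X/S}$ \cite[16--23]{KK}. None of these is used here. That a Hodge theoretic splitting should drive the proof is, however, an idea taken from \cite{KK}.

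The representation of $R^qf_*\omega_Y$ by holomorphic forms, for $Y$ a K\"ahler manifold, is due to Takegoshi \cite[4.3 and 5.2]{Tak}; the compact case is in \cite{Eno}. Using harmonic theory, he splits the Lefschetz map by forms that are divisible by the differentials of the base coordinates; see \cite[Sec.4]{MT} for a summary. Theorem~\ref{lef.thm} is an algebraic version of his result, for a class that need not be K\"ahler on $Y$. We prove it directly with one double cover, in the manner of \cite{EV}. A related Lefschetz map, on vertical polyvector fields, appears in \cite{Appr}.

Fujisawa \cite{Fuj} observed that Takegoshi's representatives give the decomposition of $Rf_*\omega_Y$, and we use his observation with \v{C}ech in place of Dolbeault cocycles. For another proof of that decomposition by a Lefschetz operator, see \cite{Ara}. The additional point here is that such representatives also give flatness.
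\end{rems}

We first prove the following statement about equidimensional morphisms. In \cite[Cor.5]{KK} the implication goes the other way. A coherent sheaf $G$ on $S$ is called {\it maximal CM} if $\depth G_s\geq\dim\o_{S,s}$ for every $s\in S$; the zero sheaf is allowed.

\begin{thm}\label{cm.thm}
Let $g:X\to S$ be a projective, surjective morphism of varieties, all of whose fibers have dimension $\dim X-\dim S$. If $X$ has rational singularities, then
\begin{enumerate}
\item $Rg_*\omega_X\simeq \tsum_i R^ig_*\omega_X[-i]$ and the $R^ig_*\omega_X$ are maximal CM, and
\item $Rg_*\o_X\simeq \tsum_i R^ig_*\o_X[-i]$ and the $R^ig_*\o_X$ are maximal CM.
\end{enumerate}
\end{thm}

\subsection*{The proof of Theorem~\ref{main.thm}}{\ }
\medskip

Let $f:Y\to S$ be a morphism, where $Y$ is smooth of pure dimension $N$. Define a coherent subsheaf of $\Omega^p_Y$ by
$$
K^p_f:=\bigl\{u\in\Omega^p_Y:\ u\wedge f^*\eta=0 \text{ for every local 1-form $\eta$ on $S$}\bigr\}.
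$$
For a line bundle $L$ on a variety $X$, we write $c_1(L)\in H^1(X,\Omega^1_X)$ for the image of $[L]\in H^1(X,\o_X^*)$ under $d\log$.

The geometric input is the next result. It is proved in Paragraph~\ref{lef.pf}.

\begin{thm}\label{lef.thm}
Let $g:X\to S$ be a projective morphism of varieties and $L$ a $g$-ample line bundle. Let $r:Y\to X$ be a projective resolution and set $f:=g\circ r$. Then, for $p+q=\dim Y$, the $\o_S$-linear map
$$
\lambda: f_*K^p_f\to R^qf_*\omega_Y,\qquad u\mapsto c_1(r^*L)^q\wedge u,
$$
is an isomorphism.
\end{thm}

The algebraic input is elementary.

\begin{lem}\label{flat.lem}
Let $C^\bullet$ be a bounded complex of flat modules over a ring $A$, with cocycles $Z^q$, coboundaries $B^q$ and cohomology $H^q$. If every $Z^q\to H^q$ has an $A$-linear section, then every $H^q$ is flat.
\end{lem}

Proof. We have $Z^q\cong B^q\oplus H^q$, so it is enough to show that $Z^q$ is flat. This is clear for $q\gg 0$. If $Z^{q+1}$ is flat, then so is its summand $B^{q+1}$. Thus $Z^q$ is the kernel of the surjection of flat modules $C^q\to B^{q+1}$, hence it is flat. \qed
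\medskip

A splitting in the derived category would not be enough for the lemma, as shown by $k[t]\stackrel{t}{\to}k[t]$. This is why we work with an actual complex.

\begin{say}[Proof of Theorem~\ref{cm.thm}]\label{cm.pf}
Set $N:=\dim X$, $d:=\dim S$ and $n:=N-d$. Choose $L$, $r:Y\to X$ and $f$ as in Theorem~\ref{lef.thm}. Since $X$ has rational singularities, it is CM, $r_*\omega_Y=\omega_X$ and $R^jr_*\omega_Y=0$ for $j>0$; see \cite[2.68, 5.10 and 5.12]{KM}. Thus
$$
F^q:=R^qg_*\omega_X=R^qf_*\omega_Y.
$$

\medskip
{\it Step \ref{cm.pf}.1: Choosing cocycles.} Fix a finite affine open cover $X=\cup_iU_i$. For $I=(i_0<\cdots<i_q)$ set $U_I:=U_{i_0}\cap\cdots\cap U_{i_q}$. The morphisms $U_I\to S$ are affine, so $Rg_*\omega_X$ is represented by the \v{C}ech complex $C^\bullet$ with terms
$$
C^q:=\textstyle\bigoplus_{|I|=q+1}(g|_{U_I})_*\bigl(\omega_X|_{U_I}\bigr).
$$
Let $Z^q\subset C^q$ be the sheaf of cocycles.

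Represent $c_1(L)^q\in H^q(X,\Omega^q_X)$ by a \v{C}ech cocycle $(\theta_I)$. If $u$ is a section of $f_*K_f^{N-q}$ over an open subset $S'\subset S$, then $r^*\theta_I\wedge u$ is a regular $N$-form on $r^{-1}(U_I\cap g^{-1}S')$. That is, it is a section of $\omega_X=r_*\omega_Y$ over $U_I\cap g^{-1}S'$. We get an $\o_S$-linear map
$$
\sigma: f_*K_f^{N-q}\to Z^q,\qquad u\mapsto (r^*\theta_I\wedge u)_I,
$$
whose composite with $Z^q\to F^q$ is $\lambda$. By Theorem~\ref{lef.thm}, $\sigma\circ\lambda^{-1}$ is a section of $Z^q\to F^q$. (For $q>N$ we have $F^q=0$, and we take the zero section.) Together, these sections give a quasi-isomorphism $\tsum_qF^q[-q]\to C^\bullet$.

\medskip
{\it Step \ref{cm.pf}.2: Depth.} Being maximal CM is a local property. So in this step we may assume that $S$ is affine, and take a Noether normalization $\nu:S\to\aff^d$, as in \cite[10]{KK}. A coherent sheaf $G$ on $S$ is maximal CM iff $\nu_*G$ is locally free.

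The sheaf $\omega_X$ is maximal CM on $X$, the base $\aff^d$ is regular, and the fibers of $X\to\aff^d$ have dimension $N-d$. Hence $\omega_X$ is flat over $\aff^d$ by \cite[6.1.5]{EGA}. Therefore $\Gamma(S,C^\bullet)$ is a bounded complex of flat $k[t_1,\dots,t_d]$-modules. By Step~\ref{cm.pf}.1 and Lemma~\ref{flat.lem}, the coherent sheaves $\nu_*F^q$ are flat, hence locally free. This completes the proof of (\ref{cm.thm}.1).

\medskip
{\it Step \ref{cm.pf}.3: Duality.} For $F\in D^b_{\rm coh}(X)$ and $G\in D^b_{\rm coh}(S)$, Grothendieck duality \cite[VII.3.3]{Har} says that
$$
Rg_*R\sHom_X(F,g^!G)\simeq R\sHom_S(Rg_*F,G).
\eqno{(\ref{cm.pf}.4)}
$$
Let $\omega_S^\bullet$ be the dualizing complex of $S$, normalized by $g^!\omega^\bullet_S\simeq\omega_X[N]$, and write $G^\dagger:=R\sHom_S(G,\omega_S^\bullet[-d])$. If $G$ is a maximal CM sheaf, then so is $G^\dagger$, since locally $\nu_*(G^\dagger)\simeq R\sHom(\nu_*G,\omega_{\aff^d})$. Applying (\ref{cm.pf}.4) to $\omega_X[N]$ and $\omega_S^\bullet$, we get that
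$$
Rg_*\o_X\simeq (Rg_*\omega_X)^\dagger[-n]\simeq\tsum_q(F^q)^\dagger[q-n].
$$
This proves (\ref{cm.thm}.2). \qed
\end{say}

\begin{say}[Proof of Theorem~\ref{main.thm}]\label{main.pf}
Since $g$ is flat and proper, it is surjective, with fibers of pure dimension $n:=\dim X-\dim S$. Since $X$ is CM, so are $S$ and the fibers \cite[2.1.7]{BH}. Hence $g^!\omega_S\simeq\omega_X[n]$ and $g^!\o_S\simeq\omega_{X/S}[n]$, where $\omega_{X/S}$ is flat over $S$ and commutes with base change \cite[3.5.1 and 3.6.1]{Con}.

Theorem~\ref{cm.thm} gives (\ref{main.thm}.2), and shows that the $G^i:=R^ig_*\o_X$ are maximal CM. The \v{C}ech complex of $\o_X$ is a bounded complex of flat $\o_S$-modules. So $Rg_*\o_X$ has finite Tor-dimension, and the same holds for its summands $G^i[-i]$. By the Auslander--Buchsbaum formula \cite[1.3.3]{BH}, a maximal CM module of finite projective dimension over a local ring is free. Thus the $G^i$ are locally free.

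Now use (\ref{cm.pf}.4) with $F=\o_X$, first for $G=\o_S$ and then for $G=\omega_S$. We get
$$
Rg_*\omega_{X/S}\simeq\tsum_i(G^i)^\vee[i-n]
\qtq{and}
Rg_*\omega_X\simeq\tsum_i\,\omega_S\otimes(G^i)^\vee[i-n].
$$
These give (\ref{main.thm}.3--4), and the local freeness of the $R^ig_*\omega_{X/S}$.

Finally let $h:T\to S$ be any morphism, and let $F$ be $\o_X$ or $\omega_{X/S}$. Since $F$ is flat over $S$, its \v{C}ech complex shows that $R(g_T)_*F_T\simeq Lh^*Rg_*F$. As $Rg_*F$ is a sum of shifted locally free sheaves, the $i$th cohomology sheaf of the right side is $h^*R^ig_*F$. This completes (\ref{main.thm}.1). \qed
\end{say}

\subsection*{Holomorphic forms and double covers}{\ }
\medskip

It remains to prove Theorem~\ref{lef.thm}. In this section smooth projective varieties are allowed to be disconnected. A morphism is called {\it generically finite} if it is quasi-finite on a dense open subset.

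We use two facts about a smooth, complex, projective variety $V$: its holomorphic forms are closed, and $h^0(V,\Omega_V^p)=h^p(V,\o_V)$; see \cite[Sec.0.7]{GH}. The next lemma is a form of the Hodge--Riemann relations for holomorphic forms.

\begin{lem}\label{forms.lem}
Let $V$ be a smooth, complex, projective variety of pure dimension $N=p+q$, and $\phi:V\to\p^a$ a generically finite morphism.
\begin{enumerate}
\item Multiplication by $c_1(\phi^*\o(1))^q$ is an isomorphism $H^0(V,\Omega^p_V)\to H^q(V,\omega_V)$.
\item Let $\psi:V\to\p^m$ be any morphism and $E\in|\psi^*\o(e)|$ a smooth, possibly empty divisor, for some $e\geq 1$. If $v\in H^0(V,\Omega_V^p)$ restricts to $0$ in $H^0(E,\Omega^p_E)$, then $v$ is a section of $K^p_\psi$.
\end{enumerate}
\end{lem}

Proof. Both claims are trivial for $q=0$, so assume that $q\geq1$. Let $\alpha$ and $\beta$ be the pull-backs, by $\phi$ and $\psi$, of the Fubini--Study forms representing the hyperplane classes. We first show that, for any $\psi$ and any $v\in H^0(V,\Omega^p_V)$,
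$$
\int_Vv\wedge\bar v\wedge\beta\wedge\alpha^{q-1}=0
\quad\Longrightarrow\quad v\in H^0(V,K^p_\psi).
\eqno{(\ref{forms.lem}.3)}
$$
At a point $x\in V$ we can write $\alpha=\sqrt{-1}\sum\xi_j\wedge\bar\xi_j$ and $\beta=\sqrt{-1}\sum\eta_l\wedge\bar\eta_l$, where the $\xi_j$ and the $\eta_l$ are the pull-backs of bases of the holomorphic cotangent spaces at $\phi(x)$ and $\psi(x)$. Up to a nonzero constant that depends only on $p$ and $q$, the integrand at $x$ is the sum of the nonnegative forms $(\sqrt{-1})^{N^2}\gamma\wedge\bar\gamma$, where $\gamma$ runs through the $N$-forms
$$
v\wedge\eta_l\wedge\xi_{j_1}\wedge\cdots\wedge\xi_{j_{q-1}}.
$$
If the integral is 0, then all of these vanish, at every $x$. On the dense open set where $\phi$ is an immersion, the $\xi_j$ span the cotangent space. So $v\wedge\eta_l=0$ there, and hence everywhere. This proves (\ref{forms.lem}.3).

For (\ref{forms.lem}.2), note that $v\wedge\bar v\wedge\alpha^{q-1}$ is closed and $e\beta$ is Poincar\'e dual to $E$. Thus
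$$
e\int_Vv\wedge\bar v\wedge\beta\wedge\alpha^{q-1}=\int_Ev\wedge\bar v\wedge\alpha^{q-1}=0,
$$
and (\ref{forms.lem}.3) applies.

In Dolbeault cohomology, the map in (\ref{forms.lem}.1) is a nonzero multiple of $v\mapsto[v\wedge\alpha^q]$. If $v$ is in the kernel, then $v\wedge\alpha^q=\bar\partial\mu=d\mu$ for some $(N,q-1)$-form $\mu$. Since $\bar v$ is closed, Stokes' theorem gives that $\int_Vv\wedge\bar v\wedge\alpha^q=0$. By (\ref{forms.lem}.3) with $\psi=\phi$, at a general point the wedge product of $v$ with every 1-form is 0. Since $p<N$, this means that $v=0$. So the map is injective. It is bijective since $h^0(V,\Omega^p_V)=h^p(V,\o_V)=h^q(V,\omega_V)$, by Serre duality. \qed

\begin{say}[Proof of Theorem~\ref{lef.thm}]\label{lef.pf}
Set $N:=\dim Y$.

\medskip
{\it Step \ref{lef.pf}.1: Reduction to the projective case.} The claim is local on $S$, and replacing $L$ by a power multiplies $\lambda$ by a nonzero constant. We may thus assume that there are closed embeddings $S\subset\aff^m$ and $X\subset\p^b\times\aff^m$, with $L=\o_{\p^b}(1)|_X$. The sheaf $K^p_f$ does not change if we view $f$ as a morphism to $\aff^m$.

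By resolution of singularities, $Y$ has a smooth, projective compactification $\bar Y$ such that $r$ extends to a morphism $\bar Y\to\p^b\times\p^m$. Since $f$ is proper, $Y$ is the full preimage of $\aff^m$. Composing with the Segre embedding gives a generically finite $\phi:\bar Y\to\p^a$ such that $\phi^*\o(1)|_Y\cong r^*L$.

Renaming $\bar Y$ as $Y$, it is enough to treat the following situation: $Y$ is smooth and projective, $f:Y\to\p^m$ is a morphism, and $\lambda$ is multiplication by $c^q$, where $c:=c_1(\phi^*\o(1))$ for a generically finite $\phi:Y\to\p^a$. These data are defined over a finitely generated field, and the formation of $\lambda$ commutes with field extensions. So we may assume that $k=\CC$.

Fix $e\geq1$ and set $M:=f^*\o(e)$. We prove that
$$
c^q: H^0(Y,K^p_f\otimes M)\to H^q(Y,\omega_Y\otimes M)\qtq{is an isomorphism.}
\eqno{(\ref{lef.pf}.2)}
$$
For $e\gg0$, Serre vanishing and the Leray spectral sequence identify this with the map that $\lambda\otimes\o(e)$ induces on global sections. So (\ref{lef.pf}.2), for all $e$, implies that $\lambda$ is an isomorphism.

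\medskip
{\it Step \ref{lef.pf}.3: The double cover.} Take a general $t\in H^0(\p^m,\o(2e))$. By Bertini's theorem, $D:=(f^*t=0)$ is a smooth, possibly empty divisor. Let $\pi:V\to Y$ be the double cover given by $w^2=f^*t$, where $w\in H^0(V,\pi^*M)$. Then $V$ is smooth and projective, and $E:=(w=0)$ is a smooth member of $|\pi^*M|$. A superscript $-$ denotes the part on which the covering involution acts by $-1$. Set
$$
\Omega^p_{Y,D}:=\ker\bigl[\Omega^p_Y\to\Omega^p_D\bigr],\qtq{so that}\Omega^N_{Y,D}=\omega_Y.
$$
We claim that, for every $p$, the rule $u\mapsto\pi^*u/w$ gives an isomorphism
$$
\tau:\Omega^p_{Y,D}\otimes M\cong(\pi_*\Omega^p_V)^-;
\eqno{(\ref{lef.pf}.4)}
$$
compare \cite[3.16]{EV}. This is clear away from $D$. Near a point of $D$, trivialize $\o(e)$ and choose local coordinates $y_1=f^*t,y_2,\dots,y_N$ on $Y$. Then $w,y_2,\dots,y_N$ are coordinates on $V$. The anti-invariant $p$-forms are exactly the
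$$
v=dw\wedge u_1+w\,u_2,
$$
where $u_1,u_2$ are regular forms on $Y$ that do not involve $dy_1$. Then $wv=\frac12dy_1\wedge u_1+y_1u_2$, and these are exactly the sections of $\Omega^p_{Y,D}$. This proves (\ref{lef.pf}.4). We also see that anti-invariant forms restrict to 0 on $E$.

Since $\tau$ commutes with multiplication by forms on $Y$, and $\pi$ is finite, we have a commutative diagram
$$
\begin{array}{ccc}
H^0(Y,\Omega^p_{Y,D}\otimes M)&\cong&H^0(V,\Omega^p_V)^-\\[.5ex]
{\scriptstyle c^q}\big\downarrow\phantom{\scriptstyle c^q}&&\phantom{\scriptstyle\pi^*c^q}\big\downarrow{\scriptstyle\pi^*c^q}\\[.5ex]
H^q(Y,\omega_Y\otimes M)&\cong&H^q(V,\omega_V)^-.
\end{array}
$$
Apply (\ref{forms.lem}.1) to $\phi\circ\pi$. Since $\pi^*c$ is invariant under the involution, the right vertical map is an isomorphism. Hence so is the left one.

\medskip
{\it Step \ref{lef.pf}.5: Identifying the forms.} To get (\ref{lef.pf}.2), it remains to check that
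$$
H^0(Y,K^p_f\otimes M)=H^0(Y,\Omega^p_{Y,D}\otimes M).
$$
In the above coordinates, a section $u$ of $K^p_f$ satisfies $u\wedge dy_1=0$, since $y_1$ is pulled back from $\p^m$. So $u$ is divisible by $dy_1$, which shows that $K^p_f\subset\Omega^p_{Y,D}$.

Conversely, let $u\in H^0(Y,\Omega^p_{Y,D}\otimes M)$. Then $\tau(u)$ restricts to 0 on $E$, so it is a section of $K^p_{f\circ\pi}$ by (\ref{forms.lem}.2). Over $Y\setminus D$ the map $\pi$ is \'etale and $w$ does not vanish. Thus, for every local 1-form $\eta$ on $\p^m$, the form $u\wedge f^*\eta$ vanishes outside $D$, hence everywhere. So $u\in H^0(Y,K^p_f\otimes M)$. \qed
\end{say}

This completes the proof of Theorem~\ref{main.thm}.

\subsection*{Two further consequences}{\ }
\medskip

\begin{say}[Torsion freeness and decomposition]\label{tf.say}
Let $f:Y\to S$ be a projective, surjective morphism from a smooth variety. Theorem~\ref{lef.thm} identifies $R^qf_*\omega_Y$ with a subsheaf of $f_*\Omega_Y^{\dim Y-q}$, so it is torsion-free. Step~\ref{cm.pf}.1 does not use equidimensionality, so $Rf_*\omega_Y\simeq\tsum_qR^qf_*\omega_Y[-q]$. We thus recover the torsion freeness in \cite[2.1]{Kol1} and the decomposition in \cite[3.1]{Kol2}.
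\end{say}

\begin{say}[Non-rational singularities]
The same proof gives \cite[Thm.24]{KK}. That is, Theorem~\ref{main.thm} still holds if $X$ is CM and has rational singularities outside a closed subset $W$ that is finite over $S$ and does not dominate it.

Indeed, $Q:=\omega_X/r_*\omega_Y$ is supported on $W$. So $g_*Q$ is a torsion sheaf and $R^qg_*Q=0$ for $q\geq1$. Since $R^1f_*\omega_Y$ is torsion-free by (\ref{tf.say}), the long exact sequence shows that $R^qf_*\omega_Y\cong R^qg_*\omega_X$ for $q\geq1$. Hence Step~\ref{cm.pf}.1 gives a section of $Z^q\to R^qg_*\omega_X$ for $q\geq 1$, while for $q=0$ this map is an isomorphism. The rest of Paragraphs~\ref{cm.pf}--\ref{main.pf} uses only that $X$ is CM.
\end{say}

\begin{thebibliography}{Kol86b}

\bibitem[AA26]{Appr}
\emph{Algebraic approximation of minimal K\"ahler varieties}, preprint, arXiv:2612.29544, 2026.

\bibitem[Ara13]{Ara}
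D.~Arapura, \emph{Decomposition of direct images of logarithmic differentials}, arXiv:1304.2231, 2013.

\bibitem[BH93]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, 1993.

\bibitem[Con00]{Con}
B.~Conrad, \emph{Grothendieck duality and base change}, Lecture Notes in Mathematics, vol.~1750, Springer, 2000.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[Eno93]{Eno}
I.~Enoki, \emph{Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, Einstein metrics and Yang--Mills connections (Sanda, 1990), Dekker, 1993, pp.~59--68.

\bibitem[EV92]{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem[Fuj15]{Fuj}
T.~Fujisawa, \emph{A remark on the decomposition theorem for direct images of canonical sheaves tensorized with semipositive vector bundles}, arXiv:1512.03887, 2015.

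\bibitem[GH78]{GH}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Har66]{Har}
R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Mathematics, vol.~20, Springer, 1966.

\bibitem[KK25]{KK}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Higher direct images of dualizing sheaves III}, arXiv:2508.16507, 2025.

\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[Kol86a]{Kol1}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. (2) \textbf{123} (1986), 11--42.

\bibitem[Kol86b]{Kol2}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. (2) \textbf{124} (1986), 171--202.

\bibitem[MT08]{MT}
C.~Mourougane and S.~Takayama, \emph{Hodge metrics and the curvature of higher direct images}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 905--924.

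\bibitem[Tak95]{Tak}
K.~Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. \textbf{303} (1995), 389--416.

\end{thebibliography}

\end{document}
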